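\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{examp}{Example}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\sgn}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\TV}{TV}

\begin{document}

\title{Exact Rates for Empirical Half-Space Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every probability law on a separable Fr\'echet space and every sample size, we find up to universal constants the error of the empirical measure over half-spaces. For symmetric laws the bias of the empirical half-space depth at the center has the same order. Necessary and sufficient conditions for consistency and for the central limit theorem are also obtained.
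\end{abstract}

\maketitle

\section{Introduction}

Tukey's half-space depth ranks a point by the least probability of a half-space containing it, and in $\R^d$ its sample version is well behaved. It is uniformly consistent \cite{DG92}, it has a limit law at the rate $\sqrt n$ \cite{Mas04}, and by the theory of Vapnik and Chervonenkis \cite{VC71}, \cite{Dud78} its expected error is at most a constant times $\sqrt{d/n}$. Each of these facts comes from the behavior of the empirical measure on half-spaces, and it has been known since \cite{Saz63} that in infinite dimensions uniform convergence on half-spaces can fail. The papers \cite{DGC11} and \cite{CC14} showed that the depth itself may then vanish almost everywhere. Kuelbs and Zinn \cite{KZ13} located the points of positive depth for Gaussian laws and for large classes of laws with independent coordinates, and found that the empirical depth is zero at all of them. They associated this inconsistency with independence in the data, and left open how consistency or a central limit theorem might be recovered. Later work has mostly turned to other depths, or restricted the directions used; see \cite{GN15}, \cite{YDL25}, \cite{WN25} and \cite{GYK26}.

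\medskip

Our aim is to treat Tukey's depth itself, for an arbitrary law $\mu$. It turns out that one random variable governs the problem. Let $X,X_0,X_1,\dots$ be independent with law $\mu$, and let $\tau$ be the first $k$ for which $X$ lies in the affine hull of $X_0,\dots,X_k$. Theorem \ref{rate} of section \ref{general} shows that the empirical measure $\mu_n$ satisfies
\begin{equation}\label{intro}
\E\sup_{H\text{ a half-space}}|\mu_n(H)-\mu(H)|\ \asymp\ \E\sqrt{\min(\tau/n,1)}
\end{equation}
for all $\mu$ and all $n$, with universal constants. When $\mu$ is symmetric, the right side is also the exact order of the bias of the empirical depth at the center.

Theorem \ref{limit} identifies the almost sure limit of the empirical depth for every $\mu$, and so decides consistency at every point. It shows that independence plays no special role, and that the two defects studied in \cite{KZ13} cannot both be avoided unless $\tau$ is finite. By Theorem \ref{clt}, the central limit theorem over half-spaces holds if and only if $\E\sqrt\tau<\infty$. Theorem \ref{minimax} deals with arbitrary estimators. Near each $\mu$, no estimator of the half-space probabilities improves on (\ref{intro}), and when $\tau$ is infinite no test can detect that a given point has positive depth. In section \ref{examples} we evaluate these conditions for independent coordinates, the setting of \cite{KZ13}, and for expansions of random length. We also determine how fast a truncation level may grow, and the minimax risk of linear classification under each fixed marginal law.

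Formula (\ref{intro}) appears to be new even in $\R^d$, where it shows that the rate $\sqrt{d/n}$ is attained, for all $n\ge d$, by \emph{every} law with a density. The lower bounds for half-spaces known to us concern either laws chosen to be difficult, as in \cite{KL26}, or special families such as uniform and log-concave laws in noise-free learning \cite{Lon95}, \cite{BL13}. The closest result in spirit is Wendel's distribution-free formula \cite{Wen62} for the probability that the empirical depth of a center of symmetry is zero. For general classes of sets, the law of large numbers is characterized in \cite{VC71} and \cite{Ste78}, and the central limit theorem in \cite{GZ84} and \cite{Tal88}. The latter criteria include the regularity of the limiting Gaussian process as one of their conditions, and for half-spaces Theorem \ref{clt} determines when it holds. For affinely independent atoms our condition reduces to the Borisov--Durst condition $\sum\sqrt{p_i}<\infty$ (see \cite[Section 7.3]{Dud99}).

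The lower bounds use the radially isotropic position of Tyler \cite{Tyl87}, Barthe \cite{Bar98} and Forster \cite{For02}. This position was applied to measures with little mass on subspaces in \cite{Kla10}, and to learning algorithms in \cite{DKT21}. It is available only when no subspace is too heavy. The new observation is that \emph{any} law meets this requirement once each point is weighted by the expected time needed to span it.

Finally, two limitations should be noted. The lower bound for the depth itself, unlike (\ref{intro}), uses symmetry, and Remark \ref{needsym} shows it can fail without it. Also, our functionals always form a vector space, so band and half-region depths are not covered.

\section{Empirical half-space depth for an arbitrary law}\label{general}

Let $B\ne\{0\}$ be a real separable Fr\'echet space, such as $\R^d$, $\R^\infty$ or a separable Banach space, and let $B^*$ be its dual. The random vectors $X,X_0,X_1,\dots$ are independent with Borel law $\mu$ on $B$, and $\mu_n=n^{-1}\sum_{i=1}^n\delta_{X_i}$. We write $\cH$ for the class of sets $\{t\ge c\}$ with $t\in B^*$ and $c\in\R$, and $\|\nu\|_{\cH}=\sup_{H\in\cH}|\nu(H)|$. The half-space depth of $a\in B$ with respect to a finite measure $\nu$ is
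\[
HD(a,\nu)=\inf_{t\in B^*}\nu\{x:t(x)\ge t(a)\}=\inf\{\nu(H):a\in H\in\cH\}.
\]
Clearly
\begin{equation}\label{dominate}
\sup_{a\in B}|HD(a,\nu)-HD(a,\nu')|\le\|\nu-\nu'\|_{\cH}.
\end{equation}
In \cite{KZ13} depth is also defined using the finite linear combinations of a sequence of measurable, possibly nonlinear, functionals. That case is included here, since the sequence maps the data into $\R^\infty$, whose dual consists of the finite linear combinations of the coordinates.

A \emph{flat} is a finite dimensional affine subspace of $B$, and $\aff$ denotes the affine hull. We define the \emph{spanning time} $\tau$ and the numbers $\Lambda_n$ by
\begin{equation}\label{tau}
\tau=\inf\{k\ge0:X\in\aff(X_0,\dots,X_k)\},\qquad
\Lambda_n=\E\sqrt{\frac{\tau\wedge n}{n}},
\end{equation}
where $\inf\emptyset=\infty$. Since $P(\tau>k)=P(X_{k+1}\notin\aff(X_0,\dots,X_k))$, summing over $k$ gives
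\begin{equation}\label{dim}
\E(\tau\wedge k)=\E\dim\aff(X_0,\dots,X_k).
\end{equation}

\begin{examp}\label{ex}
If $B=\R^d$ and every affine hyperplane has $\mu$-measure zero, then $\tau=d$ a.s. A linear map cannot increase $\tau$. Hence $\tau=\infty$ a.s.\ whenever, for each $d$, some continuous linear image of $\mu$ in $\R^d$ has a density. This applies to every infinite dimensional Gaussian law. If instead $\mu$ has masses $p_i$, summing to one, at affinely independent points, then $P(\tau>k)=\sum_ip_i(1-p_i)^{k+1}$. In that case $\tau<\infty$ a.s., and $\E\sqrt\tau<\infty$ exactly when $\sum_i\sqrt{p_i}<\infty$.
\end{examp}

We say $\mu$ is \emph{angularly symmetric} about $\theta$ if $P(t(X)>t(\theta))=P(t(X)<t(\theta))$ for all $t\in B^*$. This holds in particular when $X-\theta$ and $\theta-X$ have the same law. The letter $C$ denotes universal constants. We now state four theorems, each followed by some comments, and prove them in the last four subsections of this section.

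\begin{thm}\label{rate}
For every $\mu$ and every $n\ge1$,
\begin{equation}\label{rateH}
\tfrac1{35}\Lambda_n\le\E\|\mu_n-\mu\|_{\cH}\le C\Lambda_n .
\end{equation}
If $\mu$ is angularly symmetric about $\theta$, then also
\begin{equation}\label{rateD}
\tfrac1{18}\Lambda_n\le HD(\theta,\mu)-\E\,HD(\theta,\mu_n)\le C\Lambda_n .
\end{equation}
\end{thm}

\begin{cor}\label{findim}
If $\mu$ is a law on $\R^d$ that vanishes on affine hyperplanes, then $\E\|\mu_n-\mu\|_{\cH}$ lies between $\frac1{35}\sqrt{(d\wedge n)/n}$ and $C\sqrt{(d\wedge n)/n}$.
\end{cor}

\begin{rem}
Changing one observation changes $W=\|\mu_n-\mu\|_{\cH}$, or $W=HD(a,\mu_n)$, by at most $1/n$. The bounded differences inequality \cite{McD89} therefore gives
\begin{equation}\label{conc}
P(\sqrt n\,|W-\E W|>u)\le2e^{-2u^2},\qquad u>0,
\end{equation}
so Theorem \ref{rate} also describes the random errors. By (\ref{dominate}), the upper bound applies to the depth at all points at once, without symmetry.
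\end{rem}

\begin{rem}\label{needsym}
Let $\mu$ be uniform on the vertices of a simplex in $\R^d$. For any measure on these vertices the depth is zero outside the simplex, and at a point of the simplex it is the least mass of a vertex of the smallest face containing that point. The uniform error of the empirical depth is thus at most the largest error in a single mass, which has mean at most $n^{-1/2}$. Yet $\Lambda_n\asymp\sqrt{(d\wedge n)/n}$. So the symmetry assumption in (\ref{rateD}) cannot simply be dropped.
\end{rem}

For the next theorem choose flats $S_1\subset S_2\subset\cdots$ such that $\mu(S_m)$ tends to the supremum of $\mu(F)$ over all flats $F$, and put $S=\bigcup_mS_m$. Since $\aff(F\cup S_m)$ is again a flat,
\begin{equation}\label{diffuse}
\mu(F\setminus S)=0\quad\text{for every flat }F.
\end{equation}
Hence the measure $\mu^S=\mu(\,\cdot\cap S)$ does not depend on the choices made.

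\begin{thm}\label{limit}
For every $\mu$, with probability one,
\begin{equation}\label{aslimit}
\lim_{n\to\infty}\ \sup_{a\in B}|HD(a,\mu_n)-HD(a,\mu^S)|=0 .
\end{equation}
Moreover $\mu(S)=P(\tau<\infty)$, and $HD(a,\mu^S)=0$ for all $a\notin S$. If $\tau=\infty$ a.s., then with probability one $HD(a,\mu_n)\le1/n$ for all $a$ and $n$.
\end{thm}

\begin{cor}\label{consist}
\textup{(i)} The empirical depth is consistent at $a$ if and only if $HD(a,\mu)=HD(a,\mu^S)$.

\textup{(ii)} $\|\mu_n-\mu\|_{\cH}\to0$ a.s.\ if and only if $\tau<\infty$ a.s., that is, if and only if countably many flats carry $\mu$. When $\mu$ is angularly symmetric about $\theta$, this is equivalent to consistency of the empirical depth at the single point $\theta$.

\textup{(iii)} If at $\mu$-almost every point the depth is positive and the empirical depth is consistent, then countably many flats carry $\mu$.
\end{cor}

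\begin{rem}
Parts (i) and (iii) are immediate from Theorem \ref{limit}. Part (ii) follows from Theorems \ref{rate} and \ref{limit} and (\ref{conc}), because $\Lambda_n\to P(\tau=\infty)$. Its first assertion can also be derived from the criterion in \cite{VC71} and \cite{Ste78}, as the finite sets shattered by $\cH$ are the affinely independent ones.
\end{rem}

Let $G$ be the centered Gaussian process on $\cH$ with covariance $\mu(H\cap H')-\mu(H)\mu(H')$. As in \cite{VW96}, the class $\cH$ is \emph{$\mu$-Donsker} if $\sqrt n(\mu_n-\mu)$ converges in law in $\ell_\infty(\cH)$ to a tight version of $G$.

\begin{thm}\label{clt}
For every $\mu$ the following are equivalent.
\begin{itemize}
\item[(a)] $\E\sqrt\tau<\infty$.
\item[(b)] $\cH$ is $\mu$-Donsker.
\item[(c)] $G$ has a version with bounded paths.
\item[(d)] $\sqrt n\,\|\mu_n-\mu\|_{\cH}$ is bounded in probability.
\end{itemize}
If they hold and $G$ is the tight version, then, jointly for finitely many $a\in B$,
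\begin{equation}\label{depthclt}
\sqrt n\,\bigl(HD(a,\mu_n)-HD(a,\mu)\bigr)\ \xrightarrow{\ d\ }\ \lim_{\delta\downarrow0}\ \inf_{H\in\cH(a,\delta)}G(H),
\end{equation}
where $\cH(a,\delta)=\{H\in\cH:a\in H,\ \mu(H)\le HD(a,\mu)+\delta\}$. If they fail and $\mu$ is angularly symmetric about $\theta$, then for $a=\theta$ the left side of \textup{(\ref{depthclt})} tends to $-\infty$ in probability.
\end{thm}

It is natural to ask whether an estimator other than $\mu_n$ could do better. Let $\cN(\mu)$ be the set of probability measures $\nu\le3\mu$, and let $\E_\nu$ refer to a sample of size $n$ from $\nu$. The estimators below may depend on $\mu$. The class $\cH_0\subset\cH$ is the countable class of Remark \ref{meas}, and it gives the same norm to signed measures as $\cH$ does.

\begin{thm}\label{minimax}
\textup{(a)} For every $\mu$ and $n\ge1$,
\begin{equation}\label{mm}
\tfrac1{1200}\Lambda_n\le\inf_T\ \sup_{\nu\in\cN(\mu)}\E_\nu\sup_{H\in\cH_0}|T(H)-\nu(H)|\le C\Lambda_n,
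\end{equation}
where the infimum is over all families $(T(H))_{H\in\cH_0}$ of Borel functions of the sample. The empirical measure attains the upper bound.

\textup{(b)} Suppose $\tau=\infty$ a.s. Then for all $a\in B$, $n\ge1$ and Borel $\psi:B^n\to[0,1]$,
\begin{equation}\label{notest}
\E_\mu\psi\le\sup\{\E_\nu\psi:\nu\in\cN(\mu),\ HD(a,\nu)=0\}.
\end{equation}
Consequently $\sup_{\nu\in\cN(\mu)}\E_\nu|\psi-HD(a,\nu)|\ge\frac12HD(a,\mu)$.
\end{thm}

\begin{rem}
Part (b) is an impossibility statement of the kind in \cite{BS56}. When $\tau=\infty$, a test of the hypothesis that $a$ has depth zero has power at $\mu$ no greater than its level, whatever the sample size. Thus, at the points of positive depth found in \cite{KZ13} for infinite dimensional Gaussian, stable and Rademacher laws, no estimator is consistent uniformly over $\cN(\mu)$. Consistency without uniformity is possible, as Proposition \ref{trunc} shows.
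\end{rem}

\begin{rem}\label{meas}
We record some notation and the facts needed for measurability. The space $B^*$ is a countable union of weak-star compact metrizable sets. So there are $t_1,t_2,\dots\in B^*$ such that each $t\in B^*$ is the pointwise limit of a sequence $(t_{k_m})$. Put $\Pi_d=(t_1,\dots,t_d)$. The $t_k$ separate points, so on a given flat $\Pi_d$ is one-to-one for all large $d$.

Let $\cH_0$ consist of the sets $\{t_k\ge r\}$ with $r$ rational. If $r<c$, then
\[
\{t\ge c\}\subset\liminf_m\{t_{k_m}\ge r\}\subset\limsup_m\{t_{k_m}\ge r\}\subset\{t\ge r\}.
\]
Hence $\cH_0$ is dense in $\cH$ in $L_1(\nu)$ for each finite measure $\nu$. Our suprema and infima over $\cH$ may therefore be taken over $\cH_0$; to keep a constraint $a\in H$, add $\delta_a$ to $\nu$. Affine dependence of finitely many points, and the existence of a functional with prescribed signs at them, are Borel conditions, since they are determined by semialgebraic conditions on the images under the maps $\Pi_d$.
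\end{rem}

\subsection{Proof of Theorem \ref{rate}}

Let $\eps_1,\eps_2,\dots$ be independent Rademacher variables, independent of the observations. We use two standard facts. The first is symmetrization \cite[Lemma 2.3.6]{VW96}: for a class of bounded measurable functions $f$, with $\mu f=\int f\,d\mu$,
\begin{equation}\label{symm}
\begin{split}
\tfrac12\E\sup_f\Bigl|\sum_{i=1}^n\eps_i(f(X_i)-\mu f)\Bigr|
&\le\E\sup_f\Bigl|\sum_{i=1}^n(f(X_i)-\mu f)\Bigr|\\
&\le2\E\sup_f\Bigl|\sum_{i=1}^n\eps_if(X_i)\Bigr| .
\end{split}
\end{equation}
The second is Dudley's bound for Vapnik--Chervonenkis classes \cite[Corollary 2.2.8 and Theorem 2.6.4]{VW96}: there is a universal $C_0$ such that, if $x_1,\dots,x_N$ lie in a flat of dimension $m\ge1$, then
\begin{equation}\label{vc}
\E\sup_{H\in\cH}\Bigl|\sum_{i=1}^N\eps_iI_H(x_i)\Bigr|\le C_0\sqrt{mN}.
\end{equation}
For the upper bound we cut $B$ into layers using a second sample.

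\begin{lem}\label{layers}
Let $Z_0,Z_1,\dots$ be independent with law $\mu$. For $j\ge0$ put $F_j=\aff(Z_0,\dots,Z_{2^j-1})$ and $w_j=(\mu(F_j^c)\dim F_{j+1})^{1/2}$. Then
\[
\E\sum_{j:\,2^j\le n}w_j\le7\,\E\sqrt{\tau\wedge n}.
\]
\end{lem}

\begin{proof}
Let $b_j=2^{j/2}P(\tau\ge2^j)$ and $\kappa=(1-2^{-1/2})^{-1}$. We have $\E\mu(F_j^c)=P(\tau\ge2^j)$, and by (\ref{dim}),
\[
\E\dim F_{j+1}=\sum_{m=1}^{2^{j+1}-1}P(\tau\ge m)\le\sum_{i=0}^j2^{i/2}b_i .
\]
The Cauchy--Schwarz inequality gives $\E w_j\le(b_jc_j)^{1/2}$, where $c_j=\sum_{i\le j}2^{(i-j)/2}b_i$. With all sums over $2^j\le n$, we have $\sum c_j\le\kappa\sum b_j$. A second use of Cauchy--Schwarz now yields
\[
\sum\E w_j\le\kappa^{1/2}\sum b_j=\kappa^{1/2}\,\E\sum_{j:\,2^j\le\tau\wedge n}2^{j/2}\le\kappa^{3/2}\,\E\sqrt{\tau\wedge n},
\]
and $\kappa^{3/2}<7$.
\end{proof}

\noindent{\bf Proof of the upper bounds.}
With Theorem \ref{minimax} in mind, let $Y_1,\dots,Y_n$ be a sample from any $\nu\in\cN(\mu)$, independent of the $Z_k$, and let $\nu_n$ be its empirical measure. Choose $J$ with $2^{J-1}\le n<2^J$, and condition on the $Z_k$. The functions $f_H=I_H-I_H(Z_0)$ are bounded by one and vanish on $F_0=\{Z_0\}$.

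Split $\sum_i\eps_if_H(Y_i)$ according to which of the sets $F_{j+1}\setminus F_j$, $0\le j<J$, or $F_J^c$ contains $Y_i$. The number $N_j$ of points in $F_{j+1}\setminus F_j$ has conditional mean at most $3n\mu(F_j^c)$, and this layer is empty unless $\dim F_{j+1}\ge1$. By (\ref{vc}), it contributes at most $(C_0+1)(N_j\dim F_{j+1})^{1/2}$ to the expected supremum given the points. Each point in $F_J^c$ contributes at most one. Jensen's inequality, Lemma \ref{layers} and $P(\tau\ge2^J)\le\Lambda_n$ give
\begin{equation}\label{radupper}
\begin{split}
\E\sup_H\Bigl|\sum_{i=1}^n\eps_if_H(Y_i)\Bigr|
&\le(C_0+1)\sqrt{3n}\ \E\sum_{j<J}w_j+3nP(\tau\ge2^J)\\
&\le Cn\Lambda_n .
\end{split}
\end{equation}
Since $f_H-I_H$ is constant given $Z_0$, (\ref{symm}) implies
\begin{equation}\label{upper}
\E_\nu\|\nu_n-\nu\|_{\cH}\le C\Lambda_n,\qquad\nu\in\cN(\mu).
\end{equation}
Taking $\nu=\mu$ and using (\ref{dominate}), we obtain the upper bounds in (\ref{rateH}) and (\ref{rateD}).\qed

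\medskip

The lower bounds need four lemmas. The first is the known theorem on radially isotropic position (see \cite{Tyl87}, \cite{DT05}, \cite{Kla10}), and we include its short proof.

\begin{lem}\label{iso}
Let $\rho$ be a Borel measure of total mass $d$ on the unit sphere of $\R^d$, with $\rho(L)<\dim L$ for every linear subspace $L$ such that $0<\dim L<d$. Then there is an invertible matrix $A$ with
\[
\int\Bigl\langle v,\frac{Ay}{|Ay|}\Bigr\rangle^2d\rho(y)=|v|^2,\qquad v\in\R^d .
\]
\end{lem}

\begin{proof}
There is $\delta\in(0,1)$ such that $\rho\{y:\dist(y,L)\le\delta\}\le\dim L-\delta$ for all these $L$. Otherwise, subspaces violating this with $\delta\to0$ would have a subsequence of constant dimension converging to some $L$, and Fatou's lemma would give $\rho(L)\ge\dim L$.

For $\det A=1$ let $\Psi(A)=\int\log|Ay|\,d\rho(y)$. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $A$, with right singular vectors $v_1,\dots,v_d$, and let $L_j=\spn(v_{j+1},\dots,v_d)$. Then $|Ay|\ge\sigma_j\dist(y,L_j)$. Applying this with the least $j$ such that $\dist(y,L_j)>\delta$, we get for $|y|=1$
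\[
\log|Ay|\ge\log\delta+\log\sigma_d+\sum_{j=1}^{d-1}I(\dist(y,L_j)>\delta)\log\frac{\sigma_j}{\sigma_{j+1}} .
\]
The $j$th indicator has $\rho$-integral at least $j+\delta$, and $\sum_j\log\sigma_j=0$. Therefore $\Psi(A)\ge d\log\delta+\delta\log(\sigma_1/\sigma_d)$, and the continuous function $\Psi$ attains its minimum at some $A$. Put $u=Ay/|Ay|$. Differentiating $\Psi(e^{sM}A)$ at $s=0$ gives $\int\langle Mu,u\rangle\,d\rho=0$ for every $M$ of trace zero. So $\int u\otimes u\,d\rho$ is a multiple of the identity, and its trace is $d$.
\end{proof}

For $\theta\in B$ let
\[
\tau_\theta=\inf\{k\ge0:X-\theta\in\spn(X_1-\theta,\dots,X_k-\theta)\},\qquad
\Lambda_n(\theta)=\E\sqrt{\frac{\tau_\theta\wedge n}{n}},
\]
where the empty span is $\{0\}$. Then
\begin{equation}\label{compare}
\Lambda_n=\int\Lambda_n(\theta)\,d\mu(\theta),\qquad\text{and}\qquad\Lambda_n\le2\Lambda_n(\theta)\ \text{ for all }\theta\in B.
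\end{equation}
The identity holds because $\tau=\tau_{X_0}$. For the inequality, note that $\E(\tau_\theta\wedge k)$ is the mean dimension of $\spn(X_1-\theta,\dots,X_k-\theta)$. So for $k\ge1$, (\ref{dim}) gives
\[
\E(\tau\wedge k)\le\E(\tau_\theta\wedge(k+1))\le2\,\E(\tau_\theta\wedge k).
\]
By concavity, on $\{0,1,\dots,\infty\}$ the function $\sqrt{s\wedge n}$ is a nonnegative linear combination of the functions $s\wedge k$, $1\le k\le n$, and (\ref{compare}) follows.

When $\theta$ is fixed we write $s_t(x)=\sgn t(x-\theta)$ for $t\in B^*$, with $\sgn0=0$. Each $s_t$ is the difference of the indicators of two sets in $\cH$, and $s_{-t}=-s_t$. The next lemma is the main step.

\begin{lem}\label{embed}
Let $\theta\in B$, $n\ge1$ and $0<\delta<1$. There are $d\ge1$ and a Borel map $\Phi:B\to\R^d$ with $|\Phi|\le1$ such that
\begin{equation}\label{Phi}
\int|\Phi|\,d\mu\ge(1-\delta)\Lambda_n(\theta),\qquad
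\int\langle v,\Phi\rangle^2d\mu\le\frac{|v|^2}{n}\quad(v\in\R^d),
\end{equation}
and such that for each $v\in\R^d$ there is $t\in B^*$ with $\sgn\langle v,\Phi\rangle=s_t$.
\end{lem}

\begin{proof}
Let $y(x)=\Pi_d(x-\theta)$ and $V_k=\spn(y(X_1),\dots,y(X_k))$, and let $\tau'$ be the first $k\ge0$ with $y(X)\in V_k$. By Remark \ref{meas}, $\tau'$ increases to $\tau_\theta$ as $d\to\infty$. Fix $d$ so that $\E\sqrt{(\tau'\wedge n)/n}\ge\sqrt{1-\delta}\,\Lambda_n(\theta)$, and define
\[
K(x)=\sum_{k=0}^{n-1}P(y(x)\notin V_k)=\E(\tau'\wedge n\mid X=x).
\]
Thus $K(x)=0$ if $y(x)=0$, and $1\le K(x)\le n$ otherwise. For every linear subspace $L\subset\R^d$,
\begin{equation}\label{key}
\int_{\{y\in L\}}K\,d\mu=\E\,\#\{0\le k<n:\ y(X_{k+1})\in L\setminus V_k\}\le\dim L,
\end{equation}
because the vectors being counted are linearly independent and lie in $L$.

Let $\rho_0$ be the image of the measure $(1-\delta)K\,d\mu$ under $x\mapsto y(x)/|y(x)|$. By (\ref{key}), $\rho_0(L)\le(1-\delta)\dim L$ for all $L$. Adding a multiple of the uniform measure on the sphere, we get a measure $\rho\ge\rho_0$ of mass $d$ to which Lemma \ref{iso} applies. With the resulting matrix $A$, set
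\[
\Phi(x)=\Bigl(\frac{(1-\delta)K(x)}{n}\Bigr)^{1/2}\frac{Ay(x)}{|Ay(x)|},
\]
and $\Phi(x)=0$ when $y(x)=0$. The first inequality in (\ref{Phi}) follows from $\int\sqrt K\,d\mu\ge\E\sqrt{\tau'\wedge n}$, which is Jensen's inequality. The second follows from $\rho_0\le\rho$. For the last assertion take $t=\langle v,A\Pi_d(\cdot)\rangle$.
\end{proof}

\begin{lem}\label{rad}
For all $\theta\in B$ and $n\ge1$,
\[
\E\sup_{t\in B^*}\sum_{i=1}^n\eps_is_t(X_i)\ge\frac{\sqrt2}{\pi}\,n\Lambda_n(\theta).
\]
\end{lem}

\begin{proof}
Take $\Phi$ from Lemma \ref{embed} and put $\Phi_i=\Phi(X_i)$. We may assume $\eps_i=\sgn g_i$, where the $g_i$ are independent $N(0,1)$ variables, independent of the sample. With $v=\sum_{j\le n}g_j\Phi_j$, the supremum is at least $\sum_i\sgn g_i\,\sgn\langle v,\Phi_i\rangle$.

Terms with $\Phi_i=0$ vanish. If $\Phi_i\ne0$, then given the sample the pair $(g_i,\langle v,\Phi_i\rangle)$ is centered Gaussian with correlation
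\[
r_i=|\Phi_i|^2\Bigl(\sum_{j=1}^n\langle\Phi_j,\Phi_i\rangle^2\Bigr)^{-1/2}.
\]
By Sheppard's formula, the product of the two signs has conditional mean $\frac2\pi\arcsin r_i\ge\frac2\pi r_i$. By (\ref{Phi}),
\[
\E\Bigl(\sum_j\langle\Phi_j,\Phi_i\rangle^2\Bigm|X_i\Bigr)\le|\Phi_i|^4+|\Phi_i|^2\le2|\Phi_i|^2,
\]
so the convexity of $x^{-1/2}$ gives $\E(r_i\mid X_i)\ge|\Phi_i|/\sqrt2$. Sum over $i$, use (\ref{Phi}) again, and let $\delta\to0$.
\end{proof}

\begin{lem}\label{generic}
\textup{(i)} For every probability measure $\nu$ on $B$ and every $\theta\in B$,
\[
HD(\theta,\nu)=\tfrac12\Bigl(1+\nu\{\theta\}-\sup_{t\in B^*}\int s_t\,d\nu\Bigr).
\]
\textup{(ii)} Let $q=P(X\ne X_0)$. For each $\delta>0$ there is a set $U$ with $U^c\in\cH$ and $q/4-\delta\le\mu(U)\le1/2$.
\end{lem}

\begin{proof}
Given $\nu$, $\theta$ and $\delta>0$, there is $t'\in B^*$ with
\begin{equation}\label{gen}
\nu\{x\ne\theta:t'(x-\theta)=0\}<\delta .
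\end{equation}
Indeed, $\nu\{x\ne\theta:\Pi_d(x-\theta)=0\}<\delta$ for large $d$, and by Fubini's theorem $t'=\langle v,\Pi_d(\cdot)\rangle$ then works for Lebesgue almost every $v$.

(i) We have $\nu(s_t\ge0)=\frac12(1+\nu(s_t=0)+\int s_t\,d\nu)$, so the depth is at least the stated value. Conversely, as $\eta\downarrow0$ the average of the two numbers $\nu(s_{t\pm\eta t'}\ge0)$ tends to
\[
\tfrac12\Bigl(1+\nu(s_t=s_{t'}=0)+\int s_t\,d\nu\Bigr)\le\tfrac12\Bigl(1+\nu\{\theta\}+\delta+\int s_t\,d\nu\Bigr).
\]
Take the infimum over $t$ and $\delta$, and recall that $s_{-t}=-s_t$.

(ii) Applying (\ref{gen}) to the law of $X-X_0$, with $\theta=0$, gives $t'$ with $P(t'(X)\ne t'(X_0))\ge q-\delta$. Let $m$ be a median of $t'(X)$. Then $2P(t'(X)\ne m)\ge q-\delta$, and we let $U$ be the more probable of $\{t'>m\}$ and $\{t'<m\}$.
\end{proof}

\noindent{\bf Proof of the lower bounds.}
Suppose first that $\mu$ is angularly symmetric about $\theta$, so that $\mu s_t=0$ for all $t$. Lemma \ref{generic}(i), (\ref{symm}) and Lemma \ref{rad} give
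\[
HD(\theta,\mu)-\E\,HD(\theta,\mu_n)=\frac1{2n}\,\E\sup_t\Bigl|\sum_{i=1}^ns_t(X_i)\Bigr|\ge\frac{\sqrt2}{4\pi}\Lambda_n(\theta).
\]
Now (\ref{rateD}) follows from (\ref{compare}), since $\sqrt2/(8\pi)>1/18$.

For general $\mu$ put $\Delta=\E\|\mu_n-\mu\|_{\cH}$. For any $\theta$ we have $|\mu s_t|\le P(X\ne\theta)$, and hence
\[
\sum_i\eps_is_t(X_i)\le2\sup_H\Bigl|\sum_i\eps_i(I_H(X_i)-\mu(H))\Bigr|+P(X\ne\theta)\Bigl|\sum_i\eps_i\Bigr| .
\]
Apply Lemma \ref{rad} and (\ref{symm}), and integrate in $\theta$ with respect to $\mu$. This gives
\begin{equation}\label{almost}
\frac{\sqrt2}{\pi}\Lambda_n\le4\Delta+\frac q{\sqrt n}.
\end{equation}
To absorb the last term, take $U$ from Lemma \ref{generic}(ii) and let $p=\mu(U)$. If $(X_i')$ is an independent copy of the sample, the differences $I_U(X_i)-I_U(X_i')$ are distributed as $\eps_i\beta_i$, where the $\beta_i$ are independent Bernoulli variables, independent of the signs, with mean $2p(1-p)\ge p$. By Jensen's and Khintchine's inequalities,
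\[
2n\Delta\ge\E\Bigl|\sum_i\eps_i\beta_i\Bigr|\ge p\,\E\Bigl|\sum_i\eps_i\Bigr|\ge p\sqrt{n/2}.
\]
Letting $\delta\to0$ we get $q/\sqrt n\le8\sqrt2\,\Delta$. So (\ref{almost}) yields
\[
\Delta\ge\frac{\sqrt2}{\pi(4+8\sqrt2)}\Lambda_n\ge\frac1{35}\Lambda_n,
\]
and the theorem is proved.\qed

\subsection{Proof of Theorem \ref{limit}}

By (\ref{diffuse}) and Fubini's theorem, $\tau=\infty$ a.s.\ on $\{X\notin S\}$. On the other hand,
\[
\sum_{k\ge0}P(X\in S_m,\ \tau>k)=\E\,\#\{k\ge0:X_{k+1}\in S_m\setminus\aff(X_0,\dots,X_k)\},
\]
and this is at most $\dim S_m+1$ because the points counted are affinely independent. So $\tau<\infty$ a.s.\ on $\{X\in S\}$, and $\mu(S)=P(\tau<\infty)$. If $a\notin S$, the Hahn--Banach theorem gives for each $m$ a half-space that contains $a$ and misses $S_m$. Hence $HD(a,\mu^S)\le\mu(S\setminus S_m)\to0$.

Let $\mu_n^S=\mu_n(\,\cdot\cap S)$. The sets $H\cap S_m$ form a Vapnik--Chervonenkis class, so $\mu_n\to\mu$ uniformly on them a.s. Also $\mu_n(S\setminus S_m)\to\mu(S\setminus S_m)$ a.s. Letting $m\to\infty$, we find that $\|\mu_n^S-\mu^S\|_{\cH}\to0$ a.s. In view of (\ref{dominate}), the remaining assertions follow once we show that, with probability one,
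\begin{equation}\label{sandwich}
HD(a,\mu_n^S)\le HD(a,\mu_n)\le HD(a,\mu_n^S)+\frac1n\quad\text{for all $a$ and $n$.}
\end{equation}

The first inequality is clear. For the second, fix $n$ and let $D=\{1\le i\le n:X_i\notin S\}$. By (\ref{diffuse}) and Fubini's theorem, almost surely no $X_i$ with $i\in D$ lies in the affine hull of the other sample points. Fix such a sample and any $a\in B$, and consider the space of relations
\[
R=\Bigl\{c\in\R^n:\sum_ic_i(X_i-a)=0\Bigr\}.
\]
If $c\in R$ and $\sum_ic_i=0$, then $c$ is an affine relation among the $X_i$, so $c_i=0$ for $i\in D$. The restriction map $R\to\R^D$ therefore has rank at most one. If its range is spanned by a nonzero vector, remove from $D$ one index at which that vector is nonzero. Otherwise remove nothing.

Call the resulting set $D'$. The vectors $X_i-a$, $i\in D'$, are linearly independent modulo the span of the $X_j-a$, $j\notin D$. So there is $t'\in B^*$ with $t'(X_i-a)=-1$ for $i\in D'$ and $t'(X_j-a)=0$ for $j\notin D$. For any $t\in B^*$ and all large $M$, the half-space $\{x:(t+Mt')(x-a)\ge0\}$ contains no $X_i$ with $i\in D'$, and it contains the same sample points of $S$ as $\{x:t(x-a)\ge0\}$. This proves (\ref{sandwich}).\qed

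\subsection{Proof of Theorem \ref{clt}}

Write $\alpha_n=\sqrt n(\mu_n-\mu)$, and assume (a). In Lemma \ref{layers} we then have $\sum_jw_j<\infty$ and $\mu(F_j^c)\downarrow0$ a.s. Fix one realization of the flats $F_j$ with these two properties. Splitting the sample into layers and using (\ref{symm}) and (\ref{vc}) gives
\[
\sup_n\ \E\sup_{H\in\cH}|\alpha_n(H\setminus F_m)|\le2C_0\sum_{j\ge m}w_j,
\]
which tends to zero as $m\to\infty$. For fixed $m$, the half-spaces of the flat $F_m$ form a Donsker class \cite{Dud78}. Hence for every $\delta>0$ we can choose first $m$, and then a finite partition of $\cH$, such that for all large $n$ the largest oscillation of $\alpha_n$ on a cell exceeds $\delta$ with outer probability at most $\delta$. The finite dimensional distributions of $\alpha_n$ converge, so (b) follows from \cite[Theorems 1.5.4 and 1.5.6]{VW96}.

Clearly (b) implies (c) and (d). If (d) holds, then $\E\|\alpha_n\|_{\cH}$ is bounded by (\ref{conc}). So $\E\sqrt{\tau\wedge n}$ is bounded by (\ref{rateH}), which gives (a).

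Now assume (c). An a.s.\ bounded Gaussian sequence has an integrable supremum \cite{LS70}. Hence there is $M<\infty$ such that $\E\sup|G(H)|\le M$ over every countable subclass of $\cH$. Let $\tau^{(d)}$ be the spanning time of the vectors $\Pi_dX,\Pi_dX_0,\dots$, and let $W_n$ be the supremum of $|\alpha_n|$ over the preimages under $\Pi_d$ of half-spaces of $\R^d$. These sets form a Donsker class, so $W_n$ converges in law to a variable with mean at most $M$. By (\ref{conc}) the means converge as well. Theorem \ref{rate} in $\R^d$ then gives $\E\sqrt{\tau^{(d)}}\le35M$. Since $\tau^{(d)}\uparrow\tau$, we obtain (a).

The passage from (b) to (\ref{depthclt}) is the usual differentiation of an infimum; compare \cite{Mas04} and \cite{CCR20}. For $z\in\ell_\infty(\cH)$ put
\begin{align*}
\gamma_n(z)&=\inf_{a\in H\in\cH}\bigl[\sqrt n\,(\mu(H)-HD(a,\mu))+z(H)\bigr],\\
\gamma(z)&=\sup_{\delta>0}\ \inf_{H\in\cH(a,\delta)}z(H).
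\end{align*}
The left side of (\ref{depthclt}) is $\gamma_n(\alpha_n)$. For every $\delta>0$,
\[
\min\Bigl(\inf_{\cH(a,\delta)}z,\ \delta\sqrt n-\|z\|_{\cH}\Bigr)\le\gamma_n(z)\le\delta\sqrt n+\gamma(z).
\]
So $\gamma_n(z)\le\gamma(z)$ and $\gamma_n(z)\to\gamma(z)$. Each $\gamma_n$ is $1$-Lipschitz, so $\gamma_n(z_n)\to\gamma(z)$ whenever $z_n\to z$. The extended continuous mapping theorem \cite[Theorem 1.11.1]{VW96} now gives (\ref{depthclt}), jointly in finitely many $a$.

Finally, suppose $\mu$ is angularly symmetric about $\theta$ and $\E\sqrt\tau=\infty$. By (\ref{rateD}), the left side of (\ref{depthclt}) at $a=\theta$ has mean at most $-\frac1{18}\E\sqrt{\tau\wedge n}$, which tends to $-\infty$. The last assertion then follows from (\ref{conc}).\qed

\subsection{Proof of Theorem \ref{minimax}}

Let $\TV(Q,Q')=\sup_A|Q(A)-Q'(A)|$. Suppose $\nu$ and $\nu'$ have densities $f,f'\ge1/2$ with respect to some probability measure. Pinsker's inequality and the bound of relative entropy by the $\chi^2$-divergence \cite[Section 2.4]{Tsy09} give
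\begin{equation}\label{tv}
\TV(\nu^{\otimes n},\nu'^{\otimes n})\le\sqrt n\,\|f-f'\|_2 .
\end{equation}
Let $\phi(s)=\max(-1,\min(s,1))$. The next lemma is a Gaussian form of Assouad's argument (see \cite{Tsy09}).

\begin{lem}\label{sign}
Let $g$ be a standard Gaussian vector in $\R^d$. Given $g$, let an observation have law $Q_g$, where $\TV(Q_v,Q_{v'})\le|v-v'|/4$ for all $v,v'\in\R^d$. If $\eta$ is any randomized function of the observation and $y\in\R^d$ satisfies $|y|\le1$, then
\[
\E\bigl[\,|\phi(\langle g,y\rangle)|\ I(\eta\ne\sgn\langle g,y\rangle)\bigr]\ge|y|/15 .
\]
\end{lem}

\begin{proof}
Assume $y\ne0$. Let $z=\langle g,y\rangle/|y|$, and let $g^*=g-2zy/|y|$, which has the same law as $g$. Put $e(v)=Q_v(\eta\ne\sgn\langle v,y\rangle)$. If $0<|z|\le1$, then $\langle g,y\rangle$ and $\langle g^*,y\rangle$ have opposite signs, so
\[
e(g)+e(g^*)\ge1-\TV(Q_g,Q_{g^*})\ge\tfrac12 .
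\]
The expectation is therefore at least $\frac14|y|\,\E[\,|z|\,I(|z|\le1)]$, and the last mean equals $\sqrt{2/\pi}\,(1-e^{-1/2})>0.3$.
\end{proof}

\noindent{\bf Proof of part (a).}
The upper bound is (\ref{upper}). For the lower bound, fix $T$ and let $r$ be its maximal risk over $\cN(\mu)$. Given $\theta$ and $\delta$, take $\Phi$ from Lemma \ref{embed}. For $v\in\R^d$ put
\begin{equation}\label{hv}
h_v=\tfrac14\phi(\langle v,\Phi\rangle),\qquad m_v=\int h_v\,d\mu,\qquad d\nu_v=(1+h_v-m_v)\,d\mu .
\end{equation}
These densities lie in $[\frac12,\frac32]$. By (\ref{Phi}), $\|h_v-h_{v'}\|_2\le|v-v'|/(4\sqrt n)$. Centering does not increase this norm, so by (\ref{tv}) the laws $Q_v=\nu_v^{\otimes n}$ satisfy the hypothesis of Lemma \ref{sign}. Also, $m_v$ is odd in $v$ and has Lipschitz constant at most $1/(4\sqrt n)$. The Gaussian Poincar\'e inequality then gives $\E|m_g|\le1/(4\sqrt n)$ for $g$ standard Gaussian.

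Draw $g$, then a sample from $\nu_g$, and then $g'$ from the conditional law of $g$ given the sample, conditionally independently of $g$. The vectors $g$ and $g'$ have the same joint law with the sample. Comparing both $\nu_g$ and $\nu_{g'}$ with $T$ therefore gives $\E\|\nu_g-\nu_{g'}\|_{\cH}\le2r$.

The function $\sgn\langle g-g',\Phi\rangle$ equals $s_t$ for some $t$, and $\phi$ is nondecreasing. Hence
\[
2\|\nu_g-\nu_{g'}\|_{\cH}\ge\int s_t\,d(\nu_g-\nu_{g'})\ge\int|h_g-h_{g'}|\,d\mu-P(X\ne\theta)\,|m_g-m_{g'}| .
\]
For each $x$ we have $|h_g(x)-h_{g'}(x)|\ge|h_g(x)|\,I(\sgn h_{g'}(x)\ne\sgn h_g(x))$. By Lemma \ref{sign}, with $y=\Phi(x)$ and $\eta=\sgn h_{g'}(x)$, this has mean at least $|\Phi(x)|/60$. Take expectations, use (\ref{Phi}), let $\delta\to0$, and integrate in $\theta$. We obtain
\begin{equation}\label{almost2}
4r\ge\frac{\Lambda_n}{60}-\frac q{2\sqrt n}.
\end{equation}

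Next take $U$ from Lemma \ref{generic}(ii), put $p=\mu(U)$, and let $\nu_\pm$ have $\mu$-densities $1\pm(I_U-p)/(2\sqrt n)$. Then $\|\nu_+-\nu_-\|_{\cH}\ge p(1-p)/\sqrt n\ge p/(2\sqrt n)$, while $\TV(\nu_+^{\otimes n},\nu_-^{\otimes n})\le\frac12$ by (\ref{tv}). The losses of $T$ at $\nu_+$ and $\nu_-$ always sum to at least $\|\nu_+-\nu_-\|_{\cH}$. Integrating against the minimum of the two product measures gives $2r\ge p/(4\sqrt n)$. Letting $\delta\to0$ yields $q/(2\sqrt n)\le16r$, and (\ref{almost2}) gives $r\ge\Lambda_n/1200$.\qed

\medskip

\noindent{\bf Proof of part (b).}
By Theorem \ref{limit} every flat has $\mu$-measure zero, so $\Lambda_m(a)=1$ for all $m$. For $m\ge2$, let $\Phi^{(m)}$ be given by Lemma \ref{embed} with $\theta=a$, sample size $m$ and $\delta=1/m$. Then
\[
|\Phi^{(m)}|\le1,\qquad\E|\Phi^{(m)}(X)|\ge1-\frac1m,\qquad\E\langle\Phi^{(m)}(X_1),\Phi^{(m)}(X_2)\rangle^2\le\frac1m .
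\]
So for fixed $k$ the Gram matrix of $\Phi^{(m)}(X_1),\dots,\Phi^{(m)}(X_k)$ tends to the identity in probability as $m\to\infty$.

Let $g_m$ be a standard Gaussian vector of the appropriate dimension, independent of the sample, and let $U_m=\{x:\langle g_m,\Phi^{(m)}(x)\rangle<0\}$. This random set has the form $\{t<t(a)\}$. Gaussian orthant probabilities are continuous at the identity covariance, so
\begin{equation}\label{orthant}
P(X_1,\dots,X_k\in U_m\mid X_1,\dots,X_k)\to2^{-k}\quad\text{in probability.}
\end{equation}
The cases $k=1,2$ give $\E\mu(U_m)\to\frac12$ and $\E\mu(U_m)^2\to\frac14$. Thus $\mu(U_m)\to\frac12$ in probability.

On the event $A_m=\{\mu(U_m)\ge\frac13\}$, the law $\mu(\,\cdot\mid U_m)$ belongs to $\cN(\mu)$ and gives $a$ depth zero. The right side of (\ref{notest}) is therefore at least
\[
\E\Bigl[\psi(X_1,\dots,X_n)\,\frac{I_{A_m}}{\mu(U_m)^n}\prod_{i=1}^nI_{U_m}(X_i)\Bigr].
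\]
The fraction, taken to be zero off $A_m$, is at most $3^n$ and tends to $2^n$ in probability. By (\ref{orthant}) the expectation tends to $\E_\mu\psi$, which proves (\ref{notest}). If $r$ is the maximal risk of $\psi$ over $\cN(\mu)$, then $\E_\mu\psi\le r$ by (\ref{notest}), and also $HD(a,\mu)-\E_\mu\psi\le r$. Adding these gives the last assertion.\qed

\section{Examples and explicit rates}\label{examples}

To apply the theorems it is enough to estimate $D(k)=\E\dim\aff(X_0,\dots,X_k)$. Indeed, $\sum_{k\ge1}k^{-3/2}(s\wedge k)\asymp\sqrt s$ for $s=0$ and for $1\le s\le\infty$, so (\ref{dim}) gives
\begin{equation}\label{series}
\sqrt n\,\Lambda_n\asymp\sum_{k\ge1}\frac{D(k\wedge n)}{k^{3/2}},\qquad
\E\sqrt\tau\asymp\sum_{k\ge1}\frac{D(k)}{k^{3/2}} .
\end{equation}
We do this for two families of laws on $\R^\infty$, and then turn to truncation and to classification.

\subsection{Independent coordinates.}

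The following result needs no moment or density assumptions. Its first case contains the Gaussian, stable and Rademacher sequences of \cite{KZ13}.

\begin{prop}\label{indep}
Let $X=(\xi_1,\xi_2,\dots)\in\R^\infty$ have independent coordinates, and let $p_j=1-\max_{c\in\R}P(\xi_j=c)$.

\textup{(i)} If $\sum_jp_j=\infty$, then $\tau=\infty$ a.s. Hence the empirical depth is inconsistent at every point of positive depth.

\textup{(ii)} If $\sum_jp_j<\infty$, then $\tau<\infty$ a.s. Hence the empirical depth is uniformly consistent on $\R^\infty$.

\textup{(iii)} The conditions of Theorem \ref{clt} hold if and only if $\sum_j\sqrt{p_j}<\infty$.
\end{prop}

\begin{proof}
The points of a flat $F$ are determined by their first $d$ coordinates, for some $d$. Conditioning on these coordinates gives $\mu(F)\le\prod_{j>d}(1-p_j)$, which proves (i).

Now suppose $\sum_jp_j<\infty$, and translate so that $P(\xi_j\ne0)=p_j$. By the Borel--Cantelli lemma, $X$ has finitely many nonzero coordinates a.s. This proves (ii).

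By (i), it is enough to prove (iii) in this second case. Counting the coordinates at which one of $X_0,\dots,X_k$ is nonzero gives $D(k)\le2\sum_j\min(1,kp_j)$ for $k\ge1$. Choose $j_0$ with $\sum_{j>j_0}p_j\le\frac12$. For $j>j_0$, the probability that $\xi_j$ is the only nonzero coordinate beyond $j_0$ is at least $p_j/2$. Observations of this kind with distinct $j$ are linearly independent, so
\[
D(k)+1\ge\sum_{j>j_0}(1-e^{-kp_j/2})\ge\frac13\sum_{j>j_0}\min(1,kp_j).
\]
Since $\sum_kk^{-3/2}\min(1,kp)\asymp\sqrt p$ for $0\le p\le1$, (iii) follows from (\ref{series}).
\end{proof}

\subsection{Expansions of random length.}

Here the coordinates may be dependent, and every polynomial rate slower than $n^{-1/2}$ occurs.

\begin{prop}\label{length}
Suppose $(\xi_1,\dots,\xi_m)$ has a density for each $m$. Let $N$ be a positive integer valued random variable, independent of the $\xi_j$, and let $X=(\xi_1,\dots,\xi_N,0,0,\dots)$. Then $\tau<\infty$ a.s., and
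\[
\E\sqrt\tau\asymp\sum_{m\ge1}\Bigl(\frac{P(N\ge m)}{m}\Bigr)^{1/2}.
\]
If $P(N\ge m)\asymp m^{-\beta}$, then for $n\ge2$, with constants depending on the law of $N$,
\[
\Lambda_n\asymp
\begin{cases}
n^{-\beta/(1+\beta)},&0<\beta<1,\\
n^{-1/2}\log n,&\beta=1,\\
n^{-1/2},&\beta>1.
\end{cases}
\]
\end{prop}

\begin{proof}
Countably many flats carry $\mu$, so $\tau<\infty$ a.s. For $k\ge1$ let $m=m(k)\ge1$ be the largest integer with $kP(N\ge m)\ge m$. Observations of length at most $m$ lie in a flat of dimension $m$, so
\[
D(k)\le m+(k+1)P(N\ge m+1)\le m+2(m+1)\le5m .
\]
Let $M$ be the number of $X_1,\dots,X_k$ with length at least $m$. Given which observations these are, their projections onto the first $m$ coordinates are independent, have densities, and are independent of $X_0$. Hence $D(k)\ge\E(M\wedge m)$. The variable $M$ is binomial with mean at least the integer $m$, so $P(M\ge m)\ge\frac12$. Therefore $D(k)\asymp m(k)$.

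The first formula follows from (\ref{series}) and the identity
\[
\sum_kk^{-3/2}m(k)=\sum_m\ \sum_{k\ge m/P(N\ge m)}k^{-3/2}.
\]
The second follows from (\ref{series}) and $m(k)\asymp k^{1/(1+\beta)}$.
\end{proof}

\subsection{Truncated empirical depth.}

A familiar remedy for inconsistency is to use only the first $d_n$ coordinates. That $d_n=o(n)$ suffices is a routine consequence of the Vapnik--Chervonenkis bound. Theorem \ref{rate} shows that this restriction is needed for every symmetric law with finite dimensional densities. For $B=\R^\infty$, let $HD_d$ be the depth computed from functionals of the first $d$ coordinates.

\begin{prop}\label{trunc}
Let $\mu$ be a law on $\R^\infty$, and let $d_n\to\infty$. If $d_n/n\to0$, then with probability one $HD_{d_n}(a,\mu_n)\to HD(a,\mu)$ for all $a$. Conversely, suppose $\mu$ is angularly symmetric about $\theta$ and its finite dimensional marginals have densities. If $HD_{d_n}(\theta,\mu_n)\to HD(\theta,\mu)$ in probability, then $d_n/n\to0$.
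\end{prop}

\begin{proof}
For every $a$ we have $HD_d(a,\mu)\downarrow HD(a,\mu)$. In $\R^d$, (\ref{dim}) gives $\Lambda_n\le\sqrt{d/n}$. So if $d_n/n\to0$, then (\ref{dominate}), (\ref{rateH}), (\ref{conc}) and the Borel--Cantelli lemma show that $\sup_a|HD_{d_n}(a,\mu_n)-HD_{d_n}(a,\mu)|\to0$ a.s.

In the converse, $HD_d(\theta,\mu)=HD(\theta,\mu)=\frac12$ for all $d$. By (\ref{rateD}) and Example \ref{ex},
\[
\E\,HD_{d_n}(\theta,\mu_n)\le\frac12-\frac1{18}\sqrt{\frac{d_n\wedge n}{n}},
\]
and bounded convergence completes the proof.
\end{proof}

\subsection{Linear classification under a fixed marginal.}

Let $Q$ be the law of a pair $(X,\xi)$, where $X$ has law $\mu$ and $\xi\in\{-1,1\}$. The excess risk of a classifier $\psi:B\to\{-1,1\}$ is
\[
\mathcal E_Q(\psi)=Q(\psi(X)\ne\xi)-\inf_{H\in\cH}Q(2I_H(X)-1\ne\xi).
\]
Let $R_n(\mu)=\inf\sup_Q\E\,\mathcal E_Q(\hat\psi)$. The supremum is over all such $Q$. The infimum is over all jointly measurable rules $\hat\psi$ based on $n$ independent pairs, and these rules may depend on $\mu$.

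\begin{prop}\label{class}
For every $\mu$ and $n\ge1$,
\[
\tfrac1{120}(\Lambda_n+n^{-1/2})\le R_n(\mu)\le C(\Lambda_n+n^{-1/2}).
\]
\end{prop}

\begin{proof}
The error probability of $2I_H-1$ is $Q(\xi=1)-\E\,\xi I_H(X)$. Use the first $H\in\cH_0$ that maximizes $\sum_i\xi_iI_H(X_i)$. By (\ref{symm}) its mean excess risk is at most $\frac4n\E\sup_H|\sum_i\eps_iI_H(X_i)|$. The upper bound now follows from (\ref{radupper}) and $\E|\sum_i\eps_i|\le\sqrt n$.

For the lower bound take $h_v$ from (\ref{hv}), and let the conditional mean of $\xi$ given $X$ be $h_v(X)$. The pair then has density $1+\xi h_v(x)$ with respect to the product of $\mu$ and the uniform law on $\{-1,1\}$. So (\ref{tv}) again verifies the hypothesis of Lemma \ref{sign}. The half-space $\{h_v\ge0\}$ gives a Bayes classifier, and the excess risk of $\psi$ is $\int|h_v|\,I(\psi\ne\sgn h_v)\,d\mu$. Averaging over $v=g$ and applying Lemma \ref{sign} at each $x$, we get $R_n(\mu)\ge\Lambda_n(\theta)/60$ for every $\theta$. By (\ref{compare}), $\sup_\theta\Lambda_n(\theta)\ge\Lambda_n$. Also $\Lambda_n(\theta)\ge n^{-1/2}$ whenever $\theta$ is not an atom of $\mu$. Averaging the two resulting bounds completes the proof.
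\end{proof}

\end{document}
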